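\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\PV}{\mathrm{PV}}

\begin{document}

\title{Equilibrium problems for Raney densities by the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester, Liu and Zinn-Justin used the Wiener--Hopf method to solve equilibrium problems for the Raney densities with parameters $(p,r)=(\theta/q+1,m+1/q)$, and for a family of densities with binomial moments. We obtain all these results, for every real $\theta>0$, from one residue calculation. The density is written as an integral along a curve, which is closed to the right for one term of the kernel and to the left for the other. The singular contributions cancel, and the external field is a residue at the origin. Uniqueness follows from an integration by parts. The densities are proved to minimise the associated energy for $q=1,2$. For $q\ge3$ we show that they do not, so that the equilibrium problem must then be understood as the integral equation.
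\end{abstract}

\maketitle

\section{Introduction}

For $p>1$ and $0<r\le p$ the Raney numbers
\begin{equation}\label{raney}
R_{p,r}(n)=\frac{r}{pn+r}\binom{pn+r}{n},\qquad n=0,1,\dots,
\end{equation}
are the moments of a probability density $\rho_{p,r}$ on $[0,L]$, where $L=p^p(p-1)^{1-p}$ \cite{Ml10,FL15}. The Fuss--Catalan case $(p,r)=(M+1,1)$ describes the squared singular values of a product of $M$ large Gaussian matrices; see e.g.~\cite{PZ11}. Limiting densities of random matrices typically solve equilibrium problems, and one may ask for such a problem for $\rho_{p,r}$.

Throughout we fix $\theta>0$ and $q\in\mathbb Z^+$, and write
\[
\alpha=\theta/q,\qquad p=1+\alpha,\qquad L=p^p\alpha^{-\alpha},\qquad \omega=e^{2\pi i/q}.
\]
All powers and logarithms take their principal values. The energy functionals in question are
\begin{equation}\label{energy}
E_V[\mu]=\int V\,d\mu-\frac12\iint k(y,x)\,d\mu(x)\,d\mu(y),
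\end{equation}
where $\mu$ is a probability measure on $[0,L]$ and
\[
k(y,x)=\log|y-x|+\operatorname{Re}\sum_{j=0}^{q-1}\omega^j\log\big(y^{1/\theta}-\omega^jx^{1/\theta}\big).
\]
The associated equilibrium condition is that, for some constant $C$,
\begin{equation}\label{EL}
U(y):=\int_0^Lk(y,x)\rho(x)\,dx=V(y)+C,\qquad 0<y<L.
\end{equation}
The function $k(y,x)-2\log|y-x|$ has a bounded $y$-derivative when $y$ stays in a compact subset of $(0,L)$. So if $\rho$ is integrable and smooth on $(0,L)$, we may differentiate $U$ as for an ordinary logarithmic potential. Since $\sum_j\omega^j/(b-\omega^ja)=qa^{q-1}/(b^q-a^q)$, condition \eqref{EL} is then equivalent to
\begin{equation}\label{IE}
\PV\!\int_0^LK(y/x)\rho(x)\,dx=yV'(y),\qquad 0<y<L,
\end{equation}
where PV denotes the principal value and
\begin{equation}\label{K}
K(v)=\frac{v}{v-1}+\frac q\theta\,\frac{v^{1/\theta}}{v^{q/\theta}-1}.
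\end{equation}

Forrester and Liu \cite{FL15} identified the problem for $q=1$ and $\theta\ge1$ from the Riemann--Hilbert analysis of Claeys and Romano \cite{CR14}, and conjectured the one for $q=2$. Forrester, Liu and Zinn-Justin \cite{FLZ15} then solved \eqref{IE} for all $\theta$ and $q$ by the Wiener--Hopf method. For integer $\theta$ they gave a second derivation, from the Riemann surface of the resolvent. Other treatments of the interaction with $q=1$ use a saddle point analysis of the correlation kernel \cite{FW17}, a vector equilibrium problem for rational $\theta$ \cite{Ku16}, or an extension of the conformal maps of \cite{CR14} to $\theta<1$ \cite{Ch22}. Our purpose is to give a short direct proof of the results of \cite{FLZ15}, in the following form.

\begin{theorem}
Let $(\rho,V)$ be one of the following pairs.
\begin{enumerate}
\item[(a)] $\rho=\rho_{p,1/q}$ and $V(y)=\theta y^{1/\theta}$.
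\item[(b)] More generally, $\rho=\rho_{p,m+1/q}$ for an integer $m\ge0$ with $m+1/q\le p$, and
\begin{equation}\label{V}
V(y)=\sum_{l=0}^m(-1)^{m-l}\,\frac{1+mq}{1+lq}\binom{s_l}{m-l}\frac{y^{s_l}}{s_l},\qquad s_l=\frac{1+lq}{\theta}.
\end{equation}
\item[(c)] $\rho$ is the density on $[0,L]$ with moments $\binom{pn+1/q-1}{n}$, and $V=0$.
\end{enumerate}
Then $\rho$ satisfies \eqref{EL} and \eqref{IE}, and it is the only probability density continuous on $(0,L)$ which satisfies \eqref{IE}. For $q=1,2$ it is the unique minimiser of $E_V$ among probability measures on $[0,L]$.
\end{theorem}

The restriction in the last sentence cannot be removed. For $q\ge3$ the kernel $k$ is not symmetric, so \eqref{EL} is not the Euler--Lagrange equation of \eqref{energy}. The calculations of \cite{FLZ15} concern \eqref{IE}, and the Theorem covers them for every $q$. The accompanying assertion that $\rho$ minimises $E_V$ is false for $q\ge3$, as we prove in the Appendix.

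The curve used in our proof is known. It gives the trigonometric parametrisation of the Fuss--Catalan densities due to Biane \cite{Bi99}, Haagerup and M\"oller \cite{HM13} and Neuschel \cite{Ne14}, which was extended to $\rho_{p,r}$ in \cite{FL15}; see also \cite{LP16}. It is a M\"obius image of the curve in \cite{CR14}. The idea of attaching one term of the interaction to each side of such a curve comes from that paper and from Claeys and Wang \cite{CW14}, where it is used to pose a Riemann--Hilbert problem for inverse conformal maps. Our observation is that \eqref{IE} can be evaluated directly on the curve, for all $q$ and $m$ at once. No conformal map has to be inverted and no boundary value problem has to be solved. The Fourier transforms, gamma function factorisation and growth estimates of the Wiener--Hopf method are not needed either. Nor do we assume any of the above results on the densities, since the same contour integral constructs them.

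Section \ref{s2} contains the residue calculation and the proof of case (a). Cases (b) and (c) differ only in the value of one residue, and are treated in Section \ref{s3}.

\section{The equilibrium problem for $(p,r)=(\theta/q+1,1/q)$}\label{s2}

\subsection{The density as a contour integral}\label{s21}

Set
\[
g(t)=t^\alpha(1-t),\qquad h(t)=t(1-t)^{1/\alpha}.
\]
For $\operatorname{Im}t>0$, let $\varphi$ and $\psi$ be the angles at $0$ and $1$ of the triangle with vertices $0,1,t$. Then
\begin{equation}\label{args}
\arg g=\alpha\varphi-\psi,\qquad \arg h=\varphi-\psi/\alpha.
\end{equation}
By the sine rule, the locus $\psi=\alpha\varphi$ is the upper half of the smooth curve
\[
\gamma:\quad t=\frac{\sin\alpha\varphi}{\sin p\varphi}\,e^{i\varphi},\qquad -\frac\pi p<\varphi<\frac\pi p,
\]
which we orient by increasing $\varphi$. It is symmetric in the real axis, crosses it at $\alpha/p$, and tends to infinity in the directions $\pm\pi/p$. On $\gamma$ we have $g>0$ and $h=g^{1/\alpha}$. The derivative $g'=t^{\alpha-1}(\alpha-pt)$ vanishes only at $\alpha/p$, where $g=1/L$. Hence $x=1/g(t)$ maps each open half of $\gamma$ diffeomorphically onto $(0,L)$.

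The curve divides the plane into a domain $D_0\ni0$ on its left and a domain $D_1\ni1$ on its right. We claim that for $0<y<L$,
\begin{equation}\label{noroots}
y^{1/\alpha}h(t)\ne1\ \text{ in }D_0,\qquad yg(t)\ne1\ \text{ in }D_1.
\end{equation}
In the upper half of $D_0$ we have $\psi<\alpha\varphi$, so $0<\arg h<\pi$ by \eqref{args}. In the upper half of $D_1$ we have $\psi>\alpha\varphi$, so $-\pi<\arg g<0$. By symmetry only real $t$ remain. There $h$ increases to $L^{-1/\alpha}$ on $(-\infty,\alpha/p]$, while $g$ decreases from $1/L$ on $[\alpha/p,\infty)$. This proves the claim.

Now consider a weight
\begin{equation}\label{weight}
w(t)=\frac{t^{-1/q}P(1/t)}{1-t},\qquad P\text{ a real polynomial}.
\end{equation}
Define a smooth function $\rho_w$ on $(0,L)$ by
\begin{equation}\label{rhow}
x\rho_w(x)=\frac1\pi\operatorname{Im}\frac{w(t)g(t)}{g'(t)},\qquad x=\frac1{g(t)},\quad t\in\gamma,\ \operatorname{Im}t>0.
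\end{equation}
Since $g'\,dt/g=-dx/x$, this says that $\rho_w(x)\,|dx|=\pi^{-1}\operatorname{Im}(w\,dt)$. As $w=O(|t|^{-1-1/q})$ at infinity, $\rho_w$ is integrable. The two halves of $\gamma$ are complex conjugates, so
\begin{equation}\label{transfer}
\int_0^Lf(x)\rho_w(x)\,dx=\frac1{2\pi i}\int_\gamma f\big(1/g(t)\big)\,w(t)\,dt.
\end{equation}
This also holds for principal values, which are unchanged by a smooth change of variable.

To find the moments, take $f(x)=x^n$ and close the contour in $D_1$, where the only pole is $t=1$. For the weight $w=t^{-a}/(1-t)$ the result is
\begin{equation}\label{moments}
-\Res_{t=1}\frac{t^{-a-\alpha n}}{(1-t)^{n+1}}=[z^n](1-z)^{-a-\alpha n}=\binom{pn+a-1}{n}.
\end{equation}
For $r=m+1/q\le p$, choose
\begin{equation}\label{wraney}
w=-t^{-r}\,\frac{g'}{g}=t^{-r}\Big(\frac1{1-t}-\frac\alpha t\Big)=\frac{p\,t^{-r}-\alpha\,t^{-r-1}}{1-t}.
\end{equation}
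Then $\pi x\rho_w(x)=|t|^{-r}\sin r\varphi>0$, and by \eqref{moments} the moments of $\rho_w$ are
\[
p\binom{pn+r-1}{n}-\alpha\binom{pn+r}{n}=R_{p,r}(n).
\]
A measure on $[0,L]$ is determined by its moments, so $\rho_w=\rho_{p,r}$.

\subsection{Residue method}\label{s22}

Fix $0<y<L$ and a weight \eqref{weight}. Our aim is to evaluate the left side of \eqref{IE} for $\rho=\rho_w$. On $\gamma$, substituting $v=yg(t)$ in \eqref{K} gives $K(v)w=F_1+F_0$, where
\[
F_1(t)=\frac{yg(t)}{yg(t)-1}\,w(t),\qquad
F_0(t)=\frac{y^{1/\theta}(1-t)^{1/\theta}}{\alpha\,\big(y^{1/\alpha}h(t)-1\big)}\;t^{1/q}w(t).
\]
The function $F_1$ is meromorphic off $(-\infty,0]$. Because $t^{1/q}w$ is rational, $F_0$ is meromorphic off $[1,\infty)$. Both are $O(|t|^{-1-1/q})$ at infinity. We may therefore close the contour in $D_1$ for $F_1$, and in $D_0$ for $F_0$.

By \eqref{noroots}, $F_1$ has no pole in $D_1$, since the zero of $g$ at $t=1$ cancels the pole of $w$. Likewise the only possible pole of $F_0$ in $D_0$ is $t=0$. On $\gamma$ itself, the poles are simple and lie at the two points where $yg(t)=1$. Each of the two terms of \eqref{K} equals $1/(v-1)+O(1)$ near $v=1$, so \emph{$F_0$ and $F_1$ have the same residues at these two points}. Let $R$ be the sum of these two residues.

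A simple pole on the contour contributes half its residue to a principal value. As $D_0$ lies to the left of $\gamma$ and $D_1$ to the right,
\[
\frac1{2\pi i}\,\PV\!\int_\gamma F_0\,dt=\Res_{t=0}F_0+\frac R2,\qquad
\frac1{2\pi i}\,\PV\!\int_\gamma F_1\,dt=-\frac R2.
\]
Adding these and using \eqref{transfer}, we obtain
\begin{equation}\label{key}
\PV\!\int_0^LK(y/x)\rho_w(x)\,dx=\Res_{t=0}F_0(t),\qquad 0<y<L.
\end{equation}

For the weight \eqref{wraney} with $r=1/q$ we have $t^{1/q}w=-\alpha/t+O(1)$ at the origin. The residue in \eqref{key} is thus $y^{1/\theta}$, which is $yV'(y)$ for $V=\theta y^{1/\theta}$. This proves \eqref{IE}, and hence \eqref{EL}, in case (a).

\subsection{Uniqueness and minimality}\label{s23}

The two arguments of this subsection apply to all three cases of the Theorem. The first is the usual maximum principle for nonlocal operators, and the second is the usual convexity argument of potential theory.

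Suppose that two probability densities, continuous on $(0,L)$, satisfy \eqref{IE}. Let $\sigma$ be their difference and $S(x)=\int_0^x\sigma$, so that $S(0)=S(L)=0$. If $\sigma\ne0$ we may assume that $S$ has a positive maximum, at $y\in(0,L)$ say. Then $H=S(y)-S$ is non-negative, and $H(x)=o(|x-y|)$ because $\sigma(y)=0$. With $u=x/y$, put
\[
\kappa(x)=K(y/x)=\frac1{1-u}+\frac q\theta\,\frac1{u^{(1-q)/\theta}-u^{1/\theta}}.
\]
Both denominators decrease with $u$. Thus $\kappa'>0$ for $x\ne y$, and $\kappa(L)<0<\kappa(0+)<\infty$. Integrate by parts on each side of $y$, using $\sigma=-H'$. The boundary terms at $y$ vanish since $\kappa=O(|x-y|^{-1})$, and we reach the contradiction
\[
0=\PV\!\int_0^L\kappa\sigma\,dx=\big(\kappa(0+)-\kappa(L)\big)S(y)+\int_0^L\kappa'H\,dx>0.
\]
So the solution is unique.

For minimality, write $I[\nu]=-\iint\log|x-y|\,d\nu(x)\,d\nu(y)$. We use the following standard fact \cite[Lemma I.1.8]{ST97}. If $\nu$ is the difference of two compactly supported positive measures of equal mass, each with $I$ finite, then $I[\nu]\ge0$, with equality only for $\nu=0$.

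With $a=x^{1/\theta}$ and $b=y^{1/\theta}$, the kernel is
\[
k=\log|y-x|+\log|b-a|\quad(q=1),\qquad k=\log|y-x|+\log\frac{|b-a|}{b+a}\quad(q=2).
\]
Each term is symmetric and bounded above, and $E_V[\rho]$ is finite by \eqref{EL}. Let $\mu$ be any probability measure on $[0,L]$ with $E_V[\mu]<\infty$. Then $I[\mu]$ is finite, so $\mu$ has no atoms. The image of $\mu$ under $x\mapsto a$ also has $I$ finite, because $|b-a|\ge c|y-x|^{\max(1,1/\theta)}$ on $[0,L]^2$ for some $c>0$. The same applies to $\rho\,dx$.

Put $\nu=\mu-\rho\,dx$. Let $\tau$ be its image under $x\mapsto a$, and $\check\tau$ the reflection of $\tau$ in the origin. On expanding $E_V[\mu]$, the term $\int(V-U)\,d\nu$ linear in $\nu$ vanishes by \eqref{EL}. What remains is
\begin{equation}\label{convex}
E_V[\mu]-E_V[\rho]=-\frac12\iint k\,d\nu\,d\nu=\frac12I[\nu]+
\begin{cases}\frac12I[\tau],&q=1,\\[2pt] \frac14I[\tau-\check\tau],&q=2.\end{cases}
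\end{equation}
This is strictly positive unless $\mu=\rho\,dx$, as required.

\section{The equilibrium problem for $(p,r)=(\theta/q+1,m+1/q)$ and a variant}\label{s3}

\subsection{The case $(p,r)=(\theta/q+1,m+1/q)$}

It remains only to evaluate the residue in \eqref{key} for the weight \eqref{wraney} with general $m$. Expanding the denominator of $F_0$ in a geometric series about $t=0$ gives
\[
F_0(t)=\sum_{l\ge0}y^{s_l}\,t^{l-m}(1-t)^{s_l}\Big(\frac1t-\frac1{\alpha(1-t)}\Big).
\]
The terms with $l>m$ are regular at the origin. Since $\alpha s_l=l+1/q$, the residue is
\[
\sum_{l=0}^my^{s_l}(-1)^{m-l}\binom{s_l}{m-l}\Big(1+\frac{m-l}{\alpha s_l}\Big)
=\sum_{l=0}^m(-1)^{m-l}\,\frac{1+mq}{1+lq}\binom{s_l}{m-l}y^{s_l}.
\]
This is $yV'(y)$ for the potential \eqref{V}, which proves case (b). The coefficients in \eqref{V} agree with the $c_{l,q}^{(m)}$ of \cite[\S4.1]{FLZ15}.

We remark that for $q=1,2$ the constraint that $\mu$ be supported in $[0,L]$ is inessential in cases (a) and (b). For $y>L$ there are no poles on $\gamma$. Instead $F_0$ has a pole at some $t_0\in(0,\alpha/p)$ and $F_1$ has one at some $t_1\in(\alpha/p,1)$, with residues $-t_0^{-r}$ and $-t_1^{-r}$. The calculation of \S\ref{s22} then gives
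\[
y\big(U'(y)-V'(y)\big)=t_1^{-r}-t_0^{-r}<0.
\]
As $\rho$ is bounded near $L$, the potential $U$ is continuous there, and so $U\le V+C$ on $[L,\infty)$. For any compactly supported $\mu$ on $[0,\infty)$, the linear term omitted from \eqref{convex} is therefore non-negative, and $\rho$ is still the unique minimiser.

\subsection{The densities with binomial moments}

Take the simplest weight, $w=t^{-1/q}/(1-t)$. By \eqref{moments}, $\rho_w$ has moments $\binom{pn+1/q-1}{n}$. It is positive, because \eqref{rhow} reads
\[
\pi x\rho_w(x)=\operatorname{Im}\frac{t^{1-1/q}}{\alpha-pt}
=\frac{|t|^{1-1/q}}{|\alpha-pt|^2}\Big(\alpha\sin\big((1-1/q)\varphi\big)+p\,|t|\sin(\varphi/q)\Big).
\]
So $\rho_w$ is the density of case (c), whose existence was first shown in \cite{MP14}. Now $F_0$ is regular at the origin, and the right side of \eqref{key} is zero. Together with \S\ref{s23}, this completes the proof of the Theorem.

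In \cite[\S4.2]{FLZ15} this case is posed on $[0,1]$. The two formulations are equivalent, since the dilation $x\mapsto x/L$ divides the $n$th moment by $L^n$ and changes $k$ by a constant.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $q\ge3$. We show that for every $\theta>0$, and in each case of the Theorem, $\rho$ fails to minimise $E_V$.

Since $\sum_j\omega^j=0$, the second term of $k$ depends only on $v=y/x$, and apart from $\log|y^{1/\theta}-x^{1/\theta}|-\log(y^{1/\theta}+x^{1/\theta})$ it is bounded. So $k$ is bounded above, and $E_V[\rho]$ is finite by \eqref{EL}. Moreover $A(y,x)=k(y,x)-k(x,y)$ is a bounded smooth function of $v$. From \eqref{K},
\begin{equation}\label{anti}
y\,\frac{\partial A}{\partial y}=\frac q\theta\,\frac{v^{1/\theta}-v^{(q-1)/\theta}}{v^{q/\theta}-1}.
\end{equation}
This vanishes identically when $q=2$, but for $q\ge3$ it is negative for all $v>0$. Hence $B(y)=\int_0^LA(y,x)\rho(x)\,dx$ is strictly decreasing. We can therefore choose a smooth $\sigma$, compactly supported in $(0,L)$, with $\int\sigma=0$ and $\int B\sigma<0$.

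As $\rho$ is continuous and positive on $(0,L)$, the function $\rho+\epsilon\sigma$ is a probability density for small $\epsilon>0$. Using $\int k(x,y)\rho(x)\,dx=U(y)-B(y)$ and \eqref{EL}, we find
\[
\frac d{d\epsilon}E_V[\rho+\epsilon\sigma]\Big|_{\epsilon=0}
=\int_0^L\Big(V-U+\frac B2\Big)\sigma\,dy=\frac12\int_0^LB\sigma\,dy<0.
\]
Thus $\rho$ is not even a critical point of $E_V$.

\end{document}
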